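# Certifying the solution of a quantum many-body problem from three-atom correlations in two bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-order correlation functions solve a quantum many-body problem only if the higher orders are known to follow from them. For atoms scattered from colliding Bose–Einstein condensates, this step has rested on the assumption that the state is Gaussian. Here we remove that assumption. We prove that two- and three-atom correlations, measured in momentum and in one complementary basis, bound the number of unpaired atoms in an arbitrary state. They also bound the trace distance between the state of a typical group of modes and the squeezed vacuum for which Wick's factorisation holds. This bound depends on the error per mode and does not grow with the size of the system. No local oscillator is needed, and any calibrated detection efficiency is allowed. Momentum correlations alone cannot give such a bound at any order.

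---

A quantum field is described by an infinite hierarchy of correlation functions, of which an experiment reaches only the first few. For Gaussian states, Wick's theorem supplies the rest. Agreement with that theorem at low order, however, does not imply agreement at high order. A finite set of measurements therefore solves the many-body problem only if it also certifies the rule used to extend it.

Hodgman *et al.* [1] measured momentum correlations up to third order in the halo of two colliding condensates. They extracted the normal and anomalous occupancies $n$ and $|m|$, which fix all higher orders provided that the halo is Gaussian. Later work has widened the class of Gaussian states that can be characterised by counting [2–4], but retains this hypothesis. Ref. [3] notes that establishing it would call for homodyne detection. Certification without the hypothesis is possible with quadrature measurements [5] or with joint measurements on several copies [6], both of which are difficult for a matter-wave halo. Counting in two bases bounds the fidelity of a single pair [7,8], and has been extended to several fermions or hard-core bosons [9]. Such global fidelities become uninformative when thousands of modes each carry a small error. Collective-variance criteria for many-body singlets [10] tolerate errors of this kind, but involve all $M^2-1$ generators of SU($M$) for $M$ modes.

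Here we show that the four correlation functions studied in Ref. [1], measured in two bases, certify the Gaussian solution among all many-body states. The main step is an operator inequality, valid for any number of modes and atoms, that controls all the generators using only these two bases. We combine it with a de Finetti argument that needs only approximate symmetry, extending Leverrier's theorem for exactly invariant states [11]. Complete proofs are given in the Supplemental Material.

Consider $M\ge2$ pairs of opposite momentum modes, with bosonic annihilation operators $a_j$ at $\mathbf k_j$ and $b_j$ at $-\mathbf k_j$. Let $N$ be the total atom number in these modes and $n=\langle N\rangle/2M>0$ the mean occupancy. The state $\rho$ is arbitrary, except that it commutes with $N$, as the number superselection rule requires. In the model of Ref. [1], each mode pair is in the state $|\zeta\rangle=\sqrt{1-|\zeta|^2}\,e^{\zeta a^\dagger b^\dagger}|0\rangle$. The common phase is unobservable, so the model state of $r$ mode pairs is

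$$
\tau_n^{(r)}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big(|\zeta\rangle\langle\zeta|\big)^{\otimes r},\qquad \zeta=e^{i\theta}\sqrt{\frac{n}{1+n}}. \tag{1}
$$

Its number-conserving correlations obey Wick's theorem at every order, with $|m|^2=n(n+1)$.

The second basis is obtained by mixing the modes on each side before detection:

$$
\tilde a_x=\sum_jU_{xj}a_j,\qquad \tilde b_x=\sum_jU^*_{xj}b_j,\qquad |U_{xj}|^2=\frac1M . \tag{2}
$$

Here $U$ is any fixed unitary with entries of equal modulus. For momenta on a regular grid, the Fourier transform makes this a measurement of position at the source. For $M=2$, it is a pair of balanced beam splitters with controlled phases, such as the Bragg pulses of Ref. [12].

Write $N_j=a_j^\dagger a_j+b_j^\dagger b_j$ and $\Delta_j=a_j^\dagger a_j-b_j^\dagger b_j$, with tildes for the second basis. The quantity to be measured is

$$
\hat W=\sum_j(N_j+1)\Delta_j^2+\sum_x(\tilde N_x+1)\tilde\Delta_x^2 . \tag{3}
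$$

Its mean per mode pair, $w=\langle\hat W\rangle/M$, contains only the mode-averaged collinear (CL) and back-to-back (BB) correlations:

$$
w=\sum_{\text{two bases}}\Big[4n+4n^2\big(2g^{(2)}_{CL}-g^{(2)}_{BB}\big)+2n^3\big(g^{(3)}_{CL}-g^{(3)}_{BB}\big)\Big]. \tag{4}
$$

The model values [1] are $g^{(2)}_{CL}=2$, $g^{(2)}_{BB}=2+1/n$, $g^{(3)}_{CL}=6$ and $g^{(3)}_{BB}=6+4/n$ in both bases, and they give $w=0$. Independent detection with uniform efficiency $\eta>0$ leaves each $g$ unchanged. It enters Eq. (4) only through the calibration $n=n_{\rm detected}/\eta$.

Our first result concerns the number of unpaired atoms. Let $K_+=\sum_ja_j^\dagger b_j^\dagger$ create a pair and let $K_-=K_+^\dagger$. Every state is a superposition of vectors $K_+^p\chi$ with $K_-\chi=0$. The number of atoms in $\chi$ defines an observable $\hat v$, the seniority, which counts the atoms outside the condensate of pairs. For every $M\geq 2$, every mixer (2) and every atom number $N$, we prove the operator inequality

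$$
\boxed{\;\hat v\;\le\;\Big(4+\frac NM\Big)\hat W\;} \tag{5}
$$

At fixed $N$, the unpaired fraction is thus at most $(2+n)w/n$, however large the halo. The reason is that the $\Delta_j$ and $\tilde\Delta_x$ generate phase shifts in the two bases, and their commutators generate all conjugate rotations of the two sides. Estimating a commutator costs one extra factor of the occupancy, which is why three-atom correlations appear.

The states with $\hat v=0$ are the pair condensates $|\Psi_p\rangle\propto K_+^p|0\rangle$, which are the fixed-number components of Eq. (1). Let $P_N$ be the distribution of $N$, and let $\mathcal D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$. Equation (5) implies

$$
\mathcal D\Big(\rho,\ \sum_NP_N|\Psi_{\lfloor N/2\rfloor}\rangle\langle\Psi_{\lfloor N/2\rfloor}|\Big)\le\sqrt{(4+2n)Mw}. \tag{6}
$$

For $w=0$, the entire state is therefore fixed by $P_N$.

Our second result remains useful when $Mw$ is large. Let $S$ be a random set of $r$ mode pairs, drawn from any distribution in which each pair is included with probability $r/M$. The cyclic translates of any fixed pattern are an example. The reduced state $\rho_S$ then satisfies

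$$
\boxed{\;\mathbb E_S\,\mathcal D\big(\rho_S,\tau_n^{(r)}\big)\le\sqrt{6r(4+2n)\,w}+\frac{7r+\sqrt{rF}}{\sqrt M}\;} \tag{7}
$$

Here $F=\mathrm{Var}(N)/[4Mn(1+n)]$ is another second-order quantity, equal to one in the model. The modes in $S$ may be taken from any basis related to the momentum basis by conjugate unitaries on the two sides.

Equation (7) derives the Gaussian solution from the data. It controls the probability of every counting event in these $2r$ modes, at any order and behind any interferometer. For an unbounded function $A$ of the counts, such as a high-order correlation function, the Cauchy–Schwarz inequality gives

$$
|\langle A\rangle_\rho-\langle A\rangle_\tau|^2\le2\mathcal D\,\big(\langle A^2\rangle_\rho+\langle A^2\rangle_\tau\big).
$$

The average over $S$ is needed because a few modes can be corrupted at a cost of order $1/M$ in $w$.

The second basis cannot be omitted. There is a separable state with exactly the model's momentum statistics whose $r=2$ marginals are at distance $n/(1+n)$ from $\tau_n^{(2)}$, for every $M$. There are also states that match the model's momentum correlations up to any given order and differ at the next. The square root in Eq. (6) is optimal, and the constant 4 in Eq. (5) cannot be lowered below $1/2$.

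The bounds tolerate imperfections. A model halo that has lost a fraction $\epsilon$ of its atoms has $w=8n(1+2n)\epsilon$, independently of $M$. The mixer also need not be exactly balanced. If $1/\lambda\le M|U_{xj}|^2\le\lambda$, Eqs. (5)–(7) hold with $\hat W$ and $w$ multiplied by $2\lambda^2$.

To summarise, two measurement settings and correlations up to third order certify the many-body state of a pair source with no prior hypothesis on its form. The target is the equal-occupancy model of Ref. [1], so in a non-uniform halo the result should be applied to modes of nearly equal gain. The bounds concern expectation values, to which statistical and calibration errors must be added. A strong certificate requires small $w$, and hence detector bins well matched to the paired modes. We make no such claim for the data of Ref. [1], which were taken in one basis. Whether two-atom correlations alone give a bound like Eq. (7) remains open.

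## References

1. S. S. Hodgman, R. I. Khakimov, R. J. Lewis-Swan, A. G. Truscott and K. V. Kheruntsyan, Phys. Rev. Lett. **118**, 240402 (2017).
2. A. Barasiński, J. Peřina Jr. and A. Černoch, arXiv:2209.05422.
3. V. Gondret *et al.*, arXiv:2503.09555.
4. P. Heinzel and R. Sondenheimer, arXiv:2510.09083.
5. L. Aolita, C. Gogolin, M. Kliesch and J. Eisert, Nat. Commun. **6**, 8498 (2015).
6. J. Briët, D. Castro-Silva, M. Walter and F. Witteveen, arXiv:2610.06794; M. Yaghubi Rad *et al.*, arXiv:2609.40270.
7. J. Bavaresco *et al.*, Nat. Phys. **14**, 1032 (2018).
8. A. Bergschneider *et al.*, Nat. Phys. **15**, 640 (2019).
9. N. Euler and M. Gärttner, arXiv:2305.07413.
10. C. Simon and D. Bouwmeester, Phys. Rev. Lett. **91**, 053601 (2003); G. Vitagliano, P. Hyllus, I. L. Egusquiza and G. Tóth, arXiv:1104.3147.
11. A. Leverrier, arXiv:1612.05080.
12. Y. S. Athreya *et al.*, arXiv:2609.02009.
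13. A. Perelomov, *Generalized Coherent States and Their Applications* (Springer, 1986).
14. L. Hörmander, Acta Math. **119**, 147 (1967).
15. M. Christandl, R. König, G. Mitchison and R. Renner, Commun. Math. Phys. **273**, 473 (2007).

---

# Supplemental Material

## 1. Background and connection to measured quantities

We first recall the standard U($M$) and SU(1,1) structure of the modes [11,13]. For an $M\times M$ matrix $A$, define

$$
E(A)=\sum_{jk}A_{jk}E_{jk},\qquad E_{jk}=a_j^\dagger a_k-b_k^\dagger b_j .
$$

Then $E(A)^\dagger=E(A^\dagger)$ and $[E(A),E(B)]=E([A,B])$. Every $E(A)$ commutes with $N$ and $K_\pm$. Let $N_a$ and $N_b$ be the atom numbers on the two sides, and put $Q=N_a-N_b$. The Casimir operator is

$$
C=\sum_{jk}E_{jk}E_{kj}=N_a(N_a+M-1)+N_b(N_b+M-1)-2K_+K_- . \tag{S1}
$$

It has the same form in all bases related by conjugate unitaries.

Choose an orthonormal basis $\chi_i$ of $\ker K_-$, where $\chi_i$ has $\alpha$ atoms on the first side and $\beta$ on the second. Put $v=\alpha+\beta$ and $\kappa=M+v$. Since $[K_-,K_+]=N+M$, the vectors

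$$
|p,i\rangle=\frac{K_+^p\chi_i}{\sqrt{p!\,(\kappa)_p}},\qquad K_-|p+1,i\rangle=\sqrt{(p+1)(\kappa+p)}\,|p,i\rangle, \tag{S2}
$$

are orthonormal, where $(\kappa)_p$ is the rising factorial. They are complete, because each number sector is the orthogonal sum of $\ker K_-$ and the range of $K_+$. On these vectors, $N=v+2p$ and $|Q|\le v$. By Eq. (S1),

$$
C=\alpha(\alpha+M-1)+\beta(\beta+M-1)\ge Mv . \tag{S3}
$$

To obtain Eq. (4), write $A=a_j^\dagger a_j$ and $B=b_j^\dagger b_j$, and denote falling factorials by $A^{(\ell)}=a_j^{\dagger\ell}a_j^\ell$. Expanding gives

$$
(A+B+1)(A-B)^2=A^{(3)}+B^{(3)}-A^{(2)}B-AB^{(2)}+4\big(A^{(2)}+B^{(2)}-AB\big)+2(A+B).
$$

Equation (4) follows with the definitions

$$
g^{(\ell)}_{CL}=\frac{\overline{\langle A^{(\ell)}+B^{(\ell)}\rangle}}{2n^\ell},\qquad g^{(2)}_{BB}=\frac{\overline{\langle AB\rangle}}{n^2},\qquad g^{(3)}_{BB}=\frac{\overline{\langle A^{(2)}B+AB^{(2)}\rangle}}{2n^3},
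$$

where the bar averages over $j$.

## 2. Bounding the number of unpaired atoms

We prove that

$$
C/M\le(4+N/M)\,\hat W , \tag{S4}
$$

which gives Eq. (5) by Eq. (S3). Controlling missing directions through commutators is an idea from the theory of subelliptic operators [14]. The task here is to obtain a linear bound that is uniform in $M$.

### 2.1 Commutators

Fix a unit vector $\psi$ with $N$ atoms, and put $\sigma=N/M$. Let $W_1$ and $W_2$ be the expectations of the two sums in Eq. (3). Let $H_1=\sum_j\langle\Delta_j^2\rangle$ and $H_2=\sum_x\langle\tilde\Delta_x^2\rangle$, and write $W=W_1+W_2$ and $H=H_1+H_2$. Since $\Delta_j\neq0$ implies $N_j\ge1$, we have $H_i\le W_i/2$. The two bases play symmetric roles, so we may assume $W_1\le W/2$.

Let $\Pi_j$ and $\tilde\Pi_x$ be the rank-one projectors of the two single-particle bases, so that $\Delta_j=E(\Pi_j)$ and $\tilde\Delta_x=E(\tilde\Pi_x)$. Define

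$$
T_{xj}=E(\tilde\Pi_x\Pi_j)=U_{xj}\sum_kU^*_{xk}E_{kj}=U_{xj}\big(\tilde a_x^\dagger a_j-b_j^\dagger\tilde b_x\big). \tag{S5}
$$

We suppress the indices $x,j$ where possible, and an unlabelled sum runs over both. Unitarity and $|U_{xj}|^2=1/M$ give

$$
\Gamma\equiv\langle C\rangle/M=\sum\|T\psi\|^2=\sum\|T^\dagger\psi\|^2 .
$$

From $\Pi\tilde\Pi\Pi=\Pi/M$ and $\tilde\Pi\Pi\tilde\Pi=\tilde\Pi/M$ we obtain

$$
[\tilde\Delta,\Delta]=T-T^\dagger,\qquad[\tilde\Delta,T]=T-\tilde\Delta/M,\qquad[\Delta,T]=\Delta/M-T. \tag{S6}
$$

We also have $\sum_xT=\Delta_j$, $\sum_jT=\tilde\Delta_x$ and $\sum_j\Delta_j=\sum_x\tilde\Delta_x=Q$. Finally, set

$$
Z=\sum\langle T^2\rangle,\qquad \phi_j=\Delta_j\psi,\qquad\tilde\phi_x=\tilde\Delta_x\psi .
$$

We bound $\Gamma-\mathrm{Re}\,Z$ and $|Z|$ in turn.

### 2.2 First estimate

The first relation in Eq. (S6) gives

$$
T^\dagger T-T^{\dagger2}=T^\dagger\tilde\Delta\Delta-T^\dagger\Delta\tilde\Delta .
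$$

The adjoints of the other two give $T^\dagger\tilde\Delta=\tilde\Delta T^\dagger+T^\dagger-\tilde\Delta/M$ and $T^\dagger\Delta=\Delta T^\dagger-T^\dagger+\Delta/M$. Substituting, summing and taking the real part of the expectation, we find

$$
\Gamma-\mathrm{Re}\,Z=H-\frac{2\langle Q^2\rangle}{M}+\mathrm{Re}\sum\langle\phi_j|(T-T^\dagger)|\tilde\phi_x\rangle . \tag{S7}
$$

Now use $[a_j,\tilde a_x^\dagger]=U^*_{xj}$ and $[b_j,\tilde b_x^\dagger]=U_{xj}$ to move every operator with index $j$ to the left:

$$
T-T^\dagger=U_{xj}\,a_j\tilde a_x^\dagger+U_{xj}^*\,b_j\tilde b_x^\dagger-U_{xj}^*\,a_j^\dagger\tilde a_x-U_{xj}\,b_j^\dagger\tilde b_x-\frac2M . \tag{S8}
$$

Each of the first four terms contributes to Eq. (S7) a sum $\sum V_{xj}\langle\xi_j|\tilde\xi_x\rangle$ with $V$ unitary. Such a sum has modulus at most $\frac12\big(\sum_j\|\xi_j\|^2+\sum_x\|\tilde\xi_x\|^2\big)$. The four choices of $\xi_j$ are $a_j^\dagger\phi_j$, $b_j^\dagger\phi_j$, $a_j\phi_j$ and $b_j\phi_j$. Their squared norms add to $2\langle(N_j+1)\Delta_j^2\rangle$, and the same holds in the second basis.

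These four terms therefore contribute at most $W$. The last term contributes $-2\langle Q^2\rangle/M\le0$. Hence

$$
\Gamma-\mathrm{Re}\,Z\le H+W\le\tfrac32W . \tag{S9}
$$

### 2.3 Second estimate

By Eq. (S6), $[\Delta,T^2]=(\Delta T+T\Delta)/M-2T^2$. Summing gives

$$
2Z=\frac{2H_1}{M}-\sum\Big(\langle T^\dagger\phi_j|T\psi\rangle-\langle T^\dagger\psi|T\phi_j\rangle\Big). \tag{S10}
$$

Define $G_j=\sum_k(E_{jk}E_{kj}+E_{kj}E_{jk})$. By Eq. (S5), $\sum_x(T^\dagger T+TT^\dagger)=G_j/M$. The Cauchy–Schwarz inequality then gives

$$
2|Z|\le\frac{2H_1}{M}+\Big[\frac{2\Gamma}{M}\sum_j\langle\phi_j|G_j|\phi_j\rangle\Big]^{1/2}. \tag{S11}
$$

For any vector $\phi$,

$$
\begin{aligned}
\sum_k\|E_{kj}\phi\|^2&\le2\sum_k\big(\|a_k^\dagger a_j\phi\|^2+\|b_j^\dagger b_k\phi\|^2\big)\\
&=2\langle\phi|\,a_j^\dagger a_j(N_a+M-1)+b_j^\dagger b_j(N_b-1)+N_b\,|\phi\rangle .
\end{aligned}
$$

The corresponding bound for $E_{jk}$ follows by exchanging $a$ and $b$. Adding the two gives $G_j\le2(2N+M)(N_j+1)$. Since $M\ge2$ and $H_1\le W_1/2\le W/4$, Eq. (S11) becomes

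$$
|Z|\le\frac W8+\sqrt{\Gamma(1+2\sigma)W/2}\le\frac W8+\frac\Gamma2+\frac{(1+2\sigma)W}{4}. \tag{S12}
$$

### 2.4 Completing the proof

Equations (S9) and (S12) give $\Gamma\le(15/4+\sigma)W$, which proves Eq. (S4).

For Eq. (6), write $\rho=\sum_NP_N\rho_N$ and $w_N=\mathrm{Tr}(\rho_N\hat W)/M$. In $\rho_N$, the probability that $\hat v\ne0$ is at most $\langle\hat v\rangle\le(4+N/M)Mw_N$. For even $N$, this probability is the infidelity with $\Psi_{N/2}$. For odd $N$, it equals one. In both cases, its square root bounds the trace distance of $\rho_N$ from $\Psi_{\lfloor N/2\rfloor}$. Equation (6) follows from convexity and

$$
\sum_NP_N\sqrt{(4+N/M)w_N}\le\sqrt{(4+2n)w}. \tag{S13}
$$

### 2.5 Imperfect mixers

Suppose that $\mu_{xj}=|U_{xj}|^2$ lies between $1/(\lambda M)$ and $\lambda/M$. Now define $\Gamma=\sum\|T\psi\|^2$, so that $\Gamma\ge\langle C\rangle/(\lambda M)$. This still equals $\sum\|T^\dagger\psi\|^2$, because $[T,T^\dagger]=\mu_{xj}(\tilde\Delta-\Delta)$ sums to zero.

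In Eqs. (S6) and (S8), $1/M$ is replaced by $\mu_{xj}$. Each occurrence of $\langle Q^2\rangle/M$ becomes $\sum\mu_{xj}\mathrm{Re}\langle\phi_j|\tilde\phi_x\rangle$. Its modulus is at most $H/2$, because $\mu$ is doubly stochastic. Thus $\Gamma-\mathrm{Re}\,Z\le3H+W\le5W/2$.

The first term on the right of Eq. (S10) becomes $\sum\mu_{xj}\langle\Delta T+T\Delta\rangle$, of modulus at most $2\sqrt{\Gamma\lambda H_1/M}$. The bracket in Eq. (S11) gains a factor $\lambda$. Therefore

$$
|Z|\le\sqrt{\Gamma\lambda W/2}\,\Big(\tfrac12+\sqrt{1+2\sigma}\Big)\le\frac\Gamma2+\frac\lambda4\Big(\frac94+3\sigma\Big)W .
$$

It follows that $\Gamma\le2\lambda(4+\sigma)W$, so Eq. (S4) holds with an extra factor $2\lambda^2$. The other results use the mixer only through Eq. (S4).

## 3. Recovering Wick's factorisation

If $M<2r+6$, the right side of Eq. (7) exceeds one and there is nothing to prove. We therefore take $M\ge2r+6$, and work first with $\rho_N$.

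Following Refs. [11,15], we imagine a coherent-state measurement on the set $R$ of the remaining $M-r$ mode pairs. This measurement is only a device of the proof. For exactly invariant states, Ref. [11] approximates the marginal by a mixture over $\zeta$ with error $O(r/M)$. We must allow for broken symmetry and also fix $|\zeta|$.

### 3.1 The remaining modes as a phase reference

Apply Eq. (S2) to $R$. In this section $v$ is the seniority of $R$, $\kappa=M-r+v$ and $L=\kappa-2$. With $y=|\zeta|^2<1$, define

$$
|\zeta,i\rangle=(1-y)^{\kappa/2}\sum_p\sqrt{\frac{(\kappa)_p}{p!}}\,\zeta^p|p,i\rangle,\qquad d\Lambda_i=\frac{\kappa-1}{\pi}\frac{d^2\zeta}{(1-y)^2}\,|\zeta,i\rangle\langle\zeta,i| .
$$

Matrix elements in the basis (S2) reduce to Euler beta integrals, which give

$$
\begin{gathered}
\sum_i\int d\Lambda_i=1,\qquad \sum_i\int L\,\frac{1+y}{1-y}\,d\Lambda_i=N^R+M-r,\\
\sum_i\int L\,\frac{\zeta}{1-y}\,d\Lambda_i=K_-^R .
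\end{gathered} \tag{S14}
$$

The first identity says that $d\Lambda_i$ is a measurement. Its outcome $(i,\zeta)$ fixes $v$ and $Q^R$ and leaves $S$ in a conditional state. These conditional states average to the reduced state $\rho_{N,S}$.

### 3.2 Counting quasiparticles

The state $|\zeta\rangle^{\otimes r}$ is the vacuum of the modes $(a_j-\zeta b_j^\dagger)/\sqrt{1-y}$ and $(b_j-\zeta a_j^\dagger)/\sqrt{1-y}$, with $j\in S$. Their total number operator $\nu_\zeta$ satisfies

$$
\nu_\zeta+r=\frac{(1+y)(N^S+r)-2\zeta K_+^S-2\zeta^*K_-^S}{1-y}. \tag{S15}
$$

The difference between the numbers of the two kinds of quasiparticle is $Q^S$, so $\pm Q^S\le\nu_\zeta$.

Let $C_{SR}=\sum_{j\in S,\,k\in R}(E_{jk}E_{kj}+E_{kj}E_{jk})$. Direct expansion gives

$$
C_{SR}=(N^S+r)(N^R+M-r)-2K_+^SK_-^R-2K_-^SK_+^R+Q^SQ^R-r(M-r).
$$

By Eqs. (S14) and (S15), this is

$$
C_{SR}=\sum_i\int\big[L(\nu_\zeta+r)+Q^RQ^S\big]\otimes d\Lambda_i-r(M-r).
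$$

Insert $L=M-r-2+v$ and use $v\nu_\zeta+Q^RQ^S\ge0$, which holds because $|Q^R|\le v$. This yields

$$
C_{SR}\ge\sum_i\int\big[(M-r-2)\nu_\zeta+rv\big]\otimes d\Lambda_i-2r .
$$

On the other hand, $C_{SR}\le\sum_{j\in S}G_j$ and $\sum_jG_j=2C$. Hence $\mathbb E_SC_{SR}\le2rC/M$.

Let $\bar\nu$ and $\bar v$ be the means of $\nu_\zeta$ and $v$ over the outcomes and over $S$. Dividing by $M$, and using $M-r-2\ge M/2$ and Eq. (S4), we obtain

$$
\frac{\bar\nu}{2}+\frac{r\bar v}{M}\le2r\Big[\Big(4+\frac NM\Big)w_N+\frac1M\Big]. \tag{S16}
$$

The infidelity of a conditional state with $|\zeta\rangle^{\otimes r}$ is at most its mean quasiparticle number. Their average trace distance is therefore at most $\sqrt{\bar\nu}$.

### 3.3 Fixing the mode occupancy

Take two squeezed vacua with equal phases and occupancies $u=\sinh^2s$ and $u'=\sinh^2s'$. Their trace distance is

$$
d(u,u')=\tanh|s-s'|=\frac{|u-u'|}{\sqrt{u(1+u)}+\sqrt{u'(1+u')}} .
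$$

For $r$ copies, the distance is at most $\sqrt r\,d$. The last expression implies

$$
d^2\le\frac{(u-u')^2}{u'(1+u')},\qquad d^2\le1-\frac{1+\min(u,u')}{1+\max(u,u')}. \tag{S17}
$$

Put $n_\zeta=y/(1-y)$. The state $\rho_{N,S}$ is invariant under $e^{i\theta N^S}$. Averaging over $\theta$ and using the triangle inequality gives

$$
\mathbb E_S\,\mathcal D(\rho_{N,S},\tau_n^{(r)})\le\sqrt{\bar\nu}+\sqrt r\;\mathbb E\,d(n_\zeta,n). \tag{S18}
$$

After integration over the phase of $\zeta$, the measurement is diagonal in $p$. Thus $v$, $p$ and $y$ have a joint distribution, with $N^S=N-v-2p$. Given $v$ and $p$, the density of $y$ is proportional to $y^p(1-y)^L$. It follows that $n_\zeta$ has conditional mean and variance

$$
n_*=\frac{p+1}{L},\qquad \frac{n_*(1+n_*)}{L-1}.
$$

The first bound in Eq. (S17) now gives

$$
\mathbb E\,d(n_\zeta,n_*)^2\le\frac1{M-r-3}\le\frac2M . \tag{S19}
$$

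Next, compare $n_*$ with $n_N=N/2M$. We have $1+n_*=(p+v+M-r-1)/L$. From $p\le N/2$ and $L\ge M-r-2$,

$$
\frac{1+n_N}{1+n_*}\ge1-\frac{r+2}{M}.
$$

From $p+v\ge(N-N^S)/2$ and $L\le M+v$,

$$
\frac{1+n_*}{1+n_N}\ge\Big(1-\frac{N^S+2r+2}{N+2M}\Big)\frac{M}{M+v}\ge1-\frac{N^S+2r+2}{N+2M}-\frac vM .
$$

Since $\mathbb E\,N^S=rN/M$, the second bound in Eq. (S17) gives

$$
\mathbb E\,d(n_*,n_N)^2\le\frac{2r+3+\bar v}{M}. \tag{S20}
$$

### 3.4 Completing the proof

Apply the triangle inequality along $n_\zeta\to n_*\to n_N\to n$. By Eqs. (S19) and (S20), the right side of Eq. (S18) is at most

$$
\sqrt{\bar\nu}+\sqrt{\frac{r\bar v}{M}}+\sqrt{\frac{r(2r+3)}{M}}+\sqrt{\frac{2r}{M}}+\sqrt r\,d(n_N,n).
$$

The first two terms add to at most $\sqrt{3(\bar\nu/2+r\bar v/M)}$. By Eq. (S16), this is at most $\sqrt{6r(4+N/M)w_N}+\sqrt{6r/M}$. Since $\sqrt6+\sqrt5+\sqrt2<7$,

$$
\mathbb E_S\,\mathcal D(\rho_{N,S},\tau_n^{(r)})\le\sqrt{6r(4+N/M)w_N}+\frac{7r}{\sqrt M}+\sqrt r\,d(n_N,n).
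$$

Finally, average over $P_N$. Equation (S13) bounds the first term, and Eq. (S17) gives $\sum_NP_N\,d(n_N,n)^2\le F/M$. This proves Eq. (7). The state enters only through $C$ and $N$, so the proof applies in every basis related by conjugate unitaries.

## 4. Examples

### 4.1 One basis is insufficient

Let $z=n/(1+n)$, and give each mode pair independently the state $\sum_q(1-z)z^q|q,q\rangle\langle q,q|$. This separable state has the same momentum statistics as the model.

Two mode pairs contain $p$ atom pairs with probability $(p+1)(1-z)^2z^p$. In this sector, $\tau_n^{(2)}$ is the uniform superposition of $p+1$ Fock states, whereas the separable state is their uniform mixture. The trace distance is therefore

$$
\sum_p(p+1)(1-z)^2z^p\,\frac{p}{p+1}=\frac{n}{1+n}.
$$

Now add $\delta(-1)^q\binom{\ell+1}{q}$ to the probabilities $(1-z)z^q$, with $\delta\ne0$ small enough to keep them positive. This perturbation annihilates every polynomial in $q$ of degree at most $\ell$, but not $q^{\ell+1}$. All momentum correlations up to order $\ell$ are unchanged, while those of order $\ell+1$ are not.

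### 4.2 Sharpness

Take the Fourier mixer and the one-pair state

$$
\Phi=M^{-1/2}\sum_je^{2\pi ij/M}a_j^\dagger b_j^\dagger|0\rangle .
$$

It obeys $K_-\Phi=0$, so $\hat v=2$. Its atoms are matched in momentum and displaced by one site in the second basis, so $\langle\hat W\rangle=4$. Letting $M\to\infty$ shows that the constant 4 in Eq. (5) cannot be replaced by a number below $1/2$.

The state $\cos\theta\,\Psi_1+\sin\theta\,\Phi$ has $Mw=4\sin^2\theta$ and lies at trace distance $|\sin\theta|$ from $\Psi_1$. The square root in Eq. (6) is therefore optimal.

### 4.3 Loss

Suppose that a fraction $\epsilon$ of the atoms is lost from the model state, leaving occupancy $n$. In both bases the collinear values are unchanged, while $g^{(2)}_{BB}=2+(1-\epsilon)/n$ and $g^{(3)}_{BB}=6+4(1-\epsilon)/n$. Equation (4) gives $w=8n(1+2n)\epsilon$.
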